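\documentclass[aps,prd,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\nb}{n_{\rm B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Survival of pair entanglement under the nonlinearities\\ induced by parametric resonance in 1D Bose condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a periodically modulated one-dimensional Bose gas show that the resonant phonon pairs stop satisfying the usual nonseparability criterion while their number $n$ is still growing exponentially. This has been read as a loss of entanglement. We study the exact quantum dynamics of $N$ atoms in a finite set of longitudinal modes, for large $N$ and $n=N^\nu$ with any $0<\nu<1$. We first derive the two scaling laws found numerically for the effective dissipation. Their coefficients are independent of temperature, and we give them in closed form for weak modulation. The usual criterion fails at $n\sim N^{2/3}$. We then prove that the entanglement survives. For a single resonant pair, at all but finitely many phases of the drive, the distillable entanglement and the entanglement of formation both equal $\min(\nu,1-\nu)\ln N$ to leading order. The pair thus holds $\frac13\ln N$ of distillable entanglement when the criterion fails, and an explicit cubic witness detects it.
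\end{abstract}

\maketitle

\section{Introduction}

An oscillating background amplifies pairs of modes with opposite wave vectors. When the amplification starts from vacuum fluctuations, the two members of each pair become entangled. This mechanism drives preheating after inflation~\cite{KLS}, and it can be reproduced in an elongated Bose condensate whose radial width oscillates~\cite{Jaskula,Gondret}. In the linear Bogoliubov-de Gennes (BdG) theory the entanglement grows without limit~\cite{Busch}. Interactions between the phonons must eventually change this.

Robertson, Michel and Parentani~\cite{RMP} studied these interactions numerically in the truncated Wigner approximation. Let $n$ be the occupation number of a resonant mode and $c$ the correlation amplitude of the pair. They found that the criterion $|c|>n$ fails well before $n$ saturates, and concluded that nonseparability is lost. They also described the departures from BdG by two effective rates, one for $n$ and one for $\tilde\eta=|c|^2/(n+\frac12)^2$, and observed that
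\begin{equation}
\Gamma_n\propto n\,a_s/a_\perp\,,\qquad \Gamma_{\tilde\eta}\propto (n\,a_s/a_\perp)^2\,. \label{eq:RMP}
\end{equation}
Here $a_s/a_\perp$, the ratio of the scattering length to the radial trap length, is inversely proportional to the atom number $N$ in their simulations. The explanation of Eq.~(\ref{eq:RMP}) was left open.

Later theory has concentrated on damping by thermal phonons~\cite{Pylak,MR1,MR2}. The rate of Refs.~\cite{MR1,MR2} is independent of $n$ and requires a gas longer than its coherence length, and Ref.~\cite{MR2} points out that the regime of Eq.~(\ref{eq:RMP}) is a different one. Pair entanglement has now been observed at small $n$, followed by its apparent loss at larger $n$~\cite{Gondret}. Nonlinear frequency shifts and pattern instabilities have been studied for the classical field~\cite{Valcarcel,Kagan,Manna}. Rigorous corrections to BdG are known to all orders, but with error constants that grow in time at an unspecified exponential rate~\cite{BPPS}. Entanglement between the amplified modes and the background is treated perturbatively in Ref.~\cite{TZ}. To our knowledge, none of these works derives Eq.~(\ref{eq:RMP}) or determines the entanglement of the pair once its state is no longer Gaussian.

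We answer both questions for the $N$-body dynamics at large $N$. The two laws~(\ref{eq:RMP}) come from the real and imaginary parts of a single coefficient of the growing Gross-Pitaevskii (GP) solution. The criterion fails because the phase of the pair depends on its random amplitude, much as a Kerr nonlinearity hides quadrature squeezing~\cite{KY}. This dependence can be compensated by a local measurement, and the entanglement is in fact
\begin{equation}
E\simeq\min\{\ln n,\ \ln(N/n)\}\,. \label{eq:headline}
\end{equation}
It peaks at $n\sim\sqrt N$ and then decreases, because the second harmonic acquires information about the pair. It remains large for $n=N^\nu$ with any $\nu<1$.

Section~\ref{sec:system} defines the model. Section~\ref{sec:dev} derives the deviations from BdG and compares them with Ref.~\cite{RMP}. Section~\ref{sec:ent} proves Eq.~(\ref{eq:headline}), and Section~\ref{sec:concl} discusses its limits. The basic moment estimate is proved in Appendix~\ref{app:lemma}, and the coefficients are computed in Appendix~\ref{app:coef}.

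\section{System and assumptions\label{sec:system}}

\subsection{Hamiltonian and large-$N$ limit}

We set $\hbar$ and the atomic mass to $1$ and consider $N$ atoms on a ring of length $L$, with
\begin{equation}
H(t)=\sum_q\frac{q^2}{2}\,a_q^\dagger a_q+\frac{U(t)}{2N}\sum_{q_1+q_2=q_3+q_4}a^\dagger_{q_1}a^\dagger_{q_2}a_{q_3}a_{q_4}\,. \label{eq:H}
\end{equation}
The wave numbers belong to $2\pi\mathbb Z/L$ and obey $|q|\le q_{\max}$. The cutoff plays the role of the numerical grid of Ref.~\cite{RMP}. The function $U(t)$ is the 1D coupling times the linear density. It is positive, continuous and periodic with period $\tau$, and its modulation need not be weak. We let $N\to\infty$ at fixed $L$, $q_{\max}$ and $U(t)$, which is the limit $a_s/a_\perp\to0$ explored in Ref.~\cite{RMP}. Constants $C$ and $O(\cdot)$ may depend on everything except $N$ and $t$.

At fixed $N$ a state is specified by the occupations of the modes $q\neq0$. We therefore work in their Fock space, as in Ref.~\cite{LNS}. With $\Nc=\sum_{q\ne0}a_q^\dagger a_q$, each $a_0$ becomes a factor $\sqrt{N-\Nc}$, taken to be zero for $\Nc>N$. The physical subspace $\Nc\le N$ is invariant. Put $\ve=N^{-1/2}$. Taylor's formula for the square roots gives, up to a $c$-number,
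\begin{equation}
H=H_2+\sum_{j=1}^M\ve^jV_j+R_M\,,\qquad \|R_M\psi\|\le C\ve^{M+1}\|(\Nc+1)^{(M+3)/2}\psi\|\,, \label{eq:exp}
\end{equation}
on states with $\Nc\le N+O(1)$. Here $H_2$ is the BdG Hamiltonian and $V_j$ is a polynomial of degree at most $j+2$. Keeping the terms of top degree in each $V_j$ and treating them as classical gives the GP dynamics at fixed $N$.

\subsection{Resonant modes and initial state}

Let $b_q=u_qa_q-v_qa^\dagger_{-q}$ be the phonon operators. The real coefficients $u_q,v_q$ are even in $q$, obey $u_q^2-v_q^2=1$, and may be constant or $\tau$-periodic. The choice $v_q=0$, which describes atoms, is allowed.

We assume that no mode lies exactly on the edge of a resonance band. Each pair $\pm q$ then either oscillates or is resonant. For a resonant pair $\pm k_j$, with $k_j>0$, Floquet theory gives
\begin{equation}
b_{k_j}=\alpha_jX_j+\beta_jY_j\,,\qquad b^\dagger_{-k_j}=\bar\alpha_jX_j+\bar\beta_jY_j\,,\qquad 2\Im(\bar\alpha_j\beta_j)=1\,. \label{eq:XY}
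\end{equation}
The functions $\alpha_j(t),\beta_j(t)$ have period $2\tau$. Under $H_2$ one has $\dot X_j=\lambda_jX_j$ and $\dot Y_j=-\lambda_jY_j$, with $\lambda_j>0$. All the $X_j$ and $X_j^\dagger$ commute, and parity exchanges $X_j,Y_j$ with their adjoints. Note that $\alpha_j$ never vanishes.

We further assume that one pair, $k=k_1$, grows strictly faster than the others, and we drop its index. Its rate is $\lambda$. The next largest rate is $\lambda'<\lambda$, with $\lambda'=0$ if there is no other resonant pair. Finally, we assume that $2k\le q_{\max}$ and that $k\neq\pm k_i\pm k_j$ for all resonant $k_i,k_j$. In particular, $2k$ is not resonant.

The initial state is a fixed Gaussian state invariant under translations and parity, such as a thermal state of phonons at any temperature. We project it onto $\Nc\le N$, which changes its moments by exponentially small amounts.

\subsection{Following the state of the pairs}

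We write $n=\av{b_k^\dagger b_k}=\av{b_{-k}^\dagger b_{-k}}$ and $c=\av{b_kb_{-k}}$ for the exact expectation values. The value of $n$ predicted by BdG is
\begin{equation}
\nb=|\alpha|^2\Sigma+O(1)\,,\qquad \Sigma(t)=e^{2\lambda t}\av{X^\dagger X}_0\,.
\end{equation}
In all asymptotic statements we fix a phase of the drive and let $t$ grow with $N$ so that
\begin{equation}
\nb=N^{\nu+o(1)}\,,\qquad 0<\nu<1\,. \label{eq:limit}
\end{equation}

The inequality $|c|>n$ implies nonseparability. When it fails, the Gaussian state with the same second moments is separable, so no test based on these moments can succeed. We therefore also use the distillable entanglement $E_D$ and the entanglement of formation $E_F\ge E_D$, with natural logarithms.

\section{Deviations from the BdG evolution\label{sec:dev}}

\subsection{Scaling laws}

Consider the standing wave of the GP equation that grows out of the homogeneous state along the fastest mode. At linear order it is $B=x\,\alpha(t)e^{\lambda t}$, with $x$ real. Its first nonlinear corrections define two periodic functions $\Xi(t)$ and $\zeta(t)$:
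\begin{equation}
b_{\pm k}=B\left[1+\Xi\,\frac{|B|^2}{N}+\dots\right],\qquad b_{\pm2k}=\zeta\,\frac{B^2}{\sqrt N}+\dots\,. \label{eq:Xi}
\end{equation}
Neither depends on the initial state.

\medskip\noindent\textbf{Theorem 1.} \emph{In the limit~(\ref{eq:limit}), $n/\nb\to1$ and}
\begin{equation}
n-|c|=-\frac12+\big[4(\Im\Xi)^2+o(1)\big]\frac{\nb^3}{N^2}+o(1)\,. \label{eq:Delta}
\end{equation}
\emph{If moreover $\nu>1/2$, then}
\begin{equation}
\frac{n}{\nb}=1+\big[4\Re\Xi+o(1)\big]\frac{\nb}{N}\,,\qquad 1-\tilde\eta=\big[8(\Im\Xi)^2+o(1)\big]\frac{\nb^2}{N^2}\,. \label{eq:laws}
\end{equation}

The rates of Ref.~\cite{RMP} are defined by writing the ratios of $(n+\frac12)^2$ and of $\tilde\eta$ to their BdG values as $\exp(-\int\Gamma\,dt)$. Since $1-\tilde\eta=O(\nb^{-2})$ in BdG, Eq.~(\ref{eq:laws}) gives to leading order
\begin{equation}
\int\Gamma_n\,dt=-8\Re\Xi\;\frac{\nb}{N}\,,\qquad \int\Gamma_{\tilde\eta}\,dt=8(\Im\Xi)^2\,\frac{\nb^2}{N^2}\,. \label{eq:Gint}
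\end{equation}
Each period multiplies $\nb$ by $e^{2\lambda\tau}$, so the rates averaged over a period obey Eq.~(\ref{eq:RMP}). The coefficients are the same at zero temperature, which shows that a bath of soft phonons is not needed to produce these laws. If $\Im\Xi\neq0$, Eq.~(\ref{eq:Delta}) shows that the criterion $|c|>n$ fails at
\begin{equation}
n_*\simeq\frac12\left(\frac{N}{|\Im\Xi|}\right)^{2/3}. \label{eq:nstar}
\end{equation}
The next two subsections prove the theorem.

\subsection{Power counting around the unstable manifold\label{sub:count}}

We represent polynomial operators $\hat P$ by their Weyl symbols $P$, and write
\[
\av P=\av{\hat P}\,,\qquad \|P\|^2=\tfrac12\av{\hat P^\dagger\hat P+\hat P\hat P^\dagger}\,.
\]
Fix $\theta>0$ with $\nu<1-4\theta$, and restrict to times with $e^{2\lambda t}\le N^{1-4\theta}$. The expansion parameter is then
\begin{equation}
u=\ve e^{\lambda t}\le N^{-2\theta}\,.
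\end{equation}
Fix also an integer $K\ge3+1/(4\theta)$, so that $u^Ke^{\lambda t}\le u$, and take $M\ge K$.

Let $X^I$ denote a monomial of degree $|I|$ in the $X_j$ and $\bar X_j$, and let $I\cdot\lambda$ be the sum of the rates of its factors. Let $y_i$ be the remaining linear coordinates: the $Y_j$, the Floquet amplitudes of the oscillating modes, and their conjugates. Under $H_2$ they obey $\dot y_i=\mu_iy_i$ with $\Re\mu_i\le0$.

The unstable manifold of the GP dynamics is a graph $y_i=h_i(X,t)$, where $h_i$ is a sum of terms $\ve^{|I|-1}h_{iI}(t)X^I$ with $|I|\ge2$. Invariance of the graph requires that
\[
\dot h_{iI}+(I\cdot\lambda-\mu_i)h_{iI}
\]
equal a periodic source built from lower orders. Since $\Re(I\cdot\lambda-\mu_i)>0$, there is a unique periodic solution, and no small denominators arise. By uniqueness, $h$ respects translations and parity. We truncate $h$ after degree $K$ and set
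\begin{equation}
Z_i=y_i-h_i(X,t)\,.
\end{equation}

Any polynomial symbol can be written as a sum of terms $\ve^jX^IZ^J$ with periodic coefficients. We assign to such a term the \emph{size} $\ve^je^{|I|\lambda t}$. The size of a sum is that of its largest term. Three facts follow from the definitions.

(a) Every mode amplitude has size at most $e^{\lambda t}$. Differentiating with respect to a mode amplitude does not increase size, because $\partial h/\partial X$ has size at most $u$. The Weyl symbol of an operator product is a finite sum of products of derivatives, so its size is at most the product of the sizes.

(b) Call a term \emph{residual} if $j\ge1$, $|I|+|J|=j+1$, and either $J\neq0$ or $j\ge K$. Residual terms have size at most $u$. By the construction of $h$, the GP equations give $\dot Z_i=\mu_iZ_i$ plus residual terms. They also give $\dot X_j=\lambda_jX_j$ plus terms of size at most $ue^{\lambda t}$.

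(c) The symbol of $i[\ve^jV_j,\hat P]$ differs from the GP Poisson bracket through the lower-degree parts of $V_j$ and the higher terms of the Moyal bracket. Each such correction is $\ve^j$ times a polynomial of degree at most $j$ times a derivative of $P$. The first two factors together have size at most $u$.

Consequently the Heisenberg equation for $P=X^IZ^J$ reads
\begin{equation}
\frac{d\hat P}{dt}=\Lambda\hat P+\hat F+i[R_M,\hat P]\,,\qquad \Lambda=I\cdot\lambda+J\cdot\mu\,. \label{eq:Heis}
\end{equation}
Here $F$ has size at most $ue^{|I|\lambda t}$, and each of its terms $\ve^jX^{I'}Z^{J'}$ has $j\ge1$ and $|I'|+|J'|\le|I|+|J|+j$. The following statement, proved in Appendix~\ref{app:lemma}, turns this counting into an estimate.

\medskip\noindent\textbf{Lemma.} \emph{For $e^{2\lambda t}\le N^{1-4\theta}$ and any fixed polynomial symbol $P$, both $|\av P|$ and $\|P\|$ are bounded by a constant times the size of $P$. The last term of Eq.~(\ref{eq:Heis}) is smaller in norm than any given power of $1/N$ if $M$ is large enough.}

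\medskip
We now integrate Eq.~(\ref{eq:Heis}) and use the triangle inequality. For $Z_Y=Y-h_Y$, where $\Lambda=-\lambda$, this gives
\begin{equation}
\|Z_Y\|=O(e^{-\lambda t}+u)\,. \label{eq:ZY}
\end{equation}
For $X^I$ it gives
\begin{equation}
\av{X^I}_t=e^{(I\cdot\lambda)t}\av{X^I}_0+O(ue^{|I|\lambda t})\,,\qquad \|X^I\|=O(e^{(I\cdot\lambda)t}+ue^{|I|\lambda t})\,. \label{eq:XI}
\end{equation}
Initially $X$ is a circular complex Gaussian variable. Hence
\begin{equation}
\av{|X|^{2p}}=p!\,\Sigma^p\,[1+O(u)]\,. \label{eq:Gauss}
\end{equation}
Equation~(\ref{eq:XI}) also shows that a monomial containing a slower $X_j$ has a norm much smaller than its size.

\subsection{Occupation number and correlation amplitude}

By momentum conservation and $k\ne\pm k_i\pm k_j$, neither $h_Y$ nor the restriction of $\dot X$ to $Z=0$ contains quadratic terms. Thus
\begin{equation}
h_Y=\ve^2h_3(t)|X|^2X+\dots\,,\qquad \dot X\big|_{Z=0}=\lambda X+\ve^2f_3(t)|X|^2X+\dots\,, \label{eq:cubic}
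\end{equation}
where the dots are cubic terms containing a slower $X_j$ and terms of higher degree. Parity makes $h_3$ and $f_3$ real. Put $f(t)=\int_0^\infty f_3(t-s)e^{-2\lambda s}ds$. The growing solution is then $X=xe^{\lambda t}(1+\ve^2fx^2e^{2\lambda t}+\dots)$. Comparing Eqs.~(\ref{eq:XY}) and~(\ref{eq:Xi}), we find
\begin{equation}
|\alpha|^4\Re\Xi=|\alpha|^2f+h_3\Re(\bar\alpha\beta)\,,\qquad |\alpha|^4\Im\Xi=h_3/2\,. \label{eq:Xif}
\end{equation}

The exact occupation number is $n+\frac12=\av{|\alpha X+\beta Y|^2}$ with $Y=h_Y+Z_Y$. Equations~(\ref{eq:ZY}) and~(\ref{eq:Gauss}) give $n/\nb\to1$. For the first correction, use Eq.~(\ref{eq:Heis}) with $P=|X|^2$. Terms containing $Z$ and the corrections (c) have size at most $\ve e^{2\lambda t}$, so
\begin{equation}
\frac{d}{dt}\av{|X|^2}=2\lambda\av{|X|^2}+4\ve^2f_3\Sigma^2+O\big(\ve e^{2\lambda t}+\ve^2e^{(3\lambda+\lambda')t}+\ve^3e^{5\lambda t}\big)\,.
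\end{equation}
For $\nu>1/2$ one has $\ve te^{2\lambda t}=o(\ve^2\Sigma^2)$, and integration yields
\[
\av{|X|^2}=\Sigma+[4f+o(1)]\ve^2\Sigma^2\,.
\]
In the same range $\av{\bar XY}=[2h_3+o(1)]\ve^2\Sigma^2$ and $\av{|Y|^2}=o(\ve^2\Sigma^2)$. With Eq.~(\ref{eq:Xif}), this proves the first of Eqs.~(\ref{eq:laws}).

Next consider $D=(n+\frac12)^2-|c|^2$, the determinant of the symmetrized covariance matrix of $(b_k,b_{-k}^\dagger)$. The transformation~(\ref{eq:XY}) has a determinant of modulus one. Therefore
\begin{equation}
D=\|X\|^2\|Y\|^2-|\av{\bar XY}|^2=\|X\|^2\,\min_{s\in\mathbb C}\|Y-sX\|^2\,. \label{eq:D}
\end{equation}
By Eq.~(\ref{eq:Gauss}),
\[
\min_s\big\||X|^2X-sX\big\|^2=\av{|X|^6}-\frac{\av{|X|^4}^2}{\av{|X|^2}}=[2+o(1)]\Sigma^3\,.
\]
The dots in $h_Y$ have norm $o(\ve^2\Sigma^{3/2})$, and $Z_Y$ obeys Eq.~(\ref{eq:ZY}). The triangle inequality and Eq.~(\ref{eq:Xif}) then give
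\begin{equation}
\sqrt{D/\nb}=\big[\sqrt8\,|\Im\Xi|+o(1)\big]\frac{\nb^{3/2}}{N}+O\big(\nb^{-1/2}+\sqrt{\nb/N}\big)\,.
\end{equation}
The last term tends to zero, and for $\nu>1/2$ it is also $o(\nb^{3/2}/N)$. Since $1-\tilde\eta=D/(n+\frac12)^2$, the second of Eqs.~(\ref{eq:laws}) follows. Moreover $D=o(\nb^2)$, so $n+\frac12-|c|=[1+o(1)]D/2\nb$, which is Eq.~(\ref{eq:Delta}). This completes the proof of Theorem~1.

\subsection{Weak modulation and benchmark values}

Take $U=U_0(1+a_{\rm m}\cos\Omega t)$ with small $a_{\rm m}>0$, and let $k$ lie in the first resonance band. Define
\begin{equation}
\omega^2=U_0k^2+\frac{k^4}{4}\,,\quad \delta=\omega-\frac\Omega2\,,\quad \gamma=\frac{a_{\rm m}U_0k^2}{4\omega}\,,\quad \kappa=-3U_0\,\frac{k^2+2U_0}{k^2+4U_0}\,. \label{eq:params}
\end{equation}
Appendix~\ref{app:coef} shows that, up to relative corrections $O(a_{\rm m})$ at fixed $\delta/\gamma$,
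\begin{equation}
\lambda=\sqrt{\gamma^2-\delta^2}\,,\qquad \Xi=-\frac{\kappa\,(\delta+i\lambda)}{4\lambda^2}\,. \label{eq:Xiweak}
\end{equation}
In particular $\Im\Xi\ne0$. Equations~(\ref{eq:Gint}) and~(\ref{eq:nstar}) become
\begin{equation}
\Gamma_n=\frac{4\kappa\delta}{\lambda}\,\frac nN\,,\qquad \Gamma_{\tilde\eta}=\frac{2\kappa^2}{\lambda}\,\frac{n^2}{N^2}\,,\qquad n_*=\left(\frac{\sqrt2\,\lambda N}{|\kappa|}\right)^{2/3}. \label{eq:closed}
\end{equation}
Since $\kappa<0$, the rate $\Gamma_n$ is positive below the center of the band and negative above it. It describes a nonlinear detuning rather than a damping.

These formulas can be evaluated by hand for the benchmark of Ref.~\cite{RMP}. In units of the trap frequency $\omega_\perp$ and trap length $a_\perp$, it has $L=128$, $\Omega=2$ and $U_0\simeq0.756$. The first harmonic of $U(t)$ has amplitude $a_{\rm m}=2(\sqrt2-1)/(\sqrt2+1)\simeq0.343$. Two modes lie in the first band, and we take the faster one, $kL/2\pi=20$. It has
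\[
\delta\simeq-0.020\,,\qquad \gamma\simeq0.064\,,\qquad \lambda\simeq0.061\,,\qquad \kappa\simeq-1.41\,.
\]
Thus $\Gamma_n>0$, as observed there. The initial thermal occupation is $n_{\rm th}\simeq0.04$, so after $N_{\rm osc}$ periods
\[
\nb\simeq\tfrac12(n_{\rm th}+\tfrac12)(\gamma/\lambda)^2e^{2\lambda t}\simeq0.30\,e^{0.381N_{\rm osc}}\,.
\]
For $N=4.5\times10^4$ and $4.5\times10^5$, Eq.~(\ref{eq:closed}) gives $n_*\simeq200$ and $900$. These values are reached at $N_{\rm osc}\simeq17$ and $21$. The simulations of Ref.~\cite{RMP} found that the criterion fails at about $17$ and $20$. No parameter has been fitted, although the comparison uses leading-order formulas at a sizeable $a_{\rm m}$.

\section{Entanglement beyond the covariance criterion\label{sec:ent}}

We now consider the entanglement between the mode $-k$ and the set $\mathcal R$ of resonant modes with positive wave number. All other modes are traced out. When a single pair is resonant, this is the two-mode state $(k,-k)$.

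\medskip\noindent\textbf{Theorem 2.} \emph{In the limit~(\ref{eq:limit}),}
\begin{equation}
E_D\ge\min\{\ln\nb,\ \ln(N/\nb)\}-C\,,\qquad E_F\le\ln\nb+C\,. \label{eq:lower}
\end{equation}
\emph{If $\zeta\ne0$ at the chosen phase of the drive, then both $E_D$ and $E_F$ equal}
\begin{equation}
\big[\min(\nu,1-\nu)+o(1)\big]\ln N\,. \label{eq:page}
\end{equation}

The function $\zeta$ has only finitely many zeros per period, as shown in Appendix~\ref{app:coef}. The lower bound holds at every phase.

\subsection{A nonlinear witness}

Following Reid's approach to the EPR paradox~\cite{Reid}, we estimate the quadratures $x,p$ of the mode $-k$ by measurements on $\mathcal R$. We need two known results.

The first is the uncertainty relation with quantum memory~\cite{FL,Furrer,Coles}. For a state of finite mean occupation and $[x,p]=i$, it reads
\begin{equation}
\mathsf h(x|\mathcal R)+\mathsf h(p|\mathcal R)\ge\ln2\pi+S(\rho_{\mathcal R,-k})-S(\rho_{\mathcal R})\,,
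\end{equation}
where $\mathsf h$ is the conditional differential entropy and $S$ the von Neumann entropy. The second is the hashing inequality $E_D\ge S(\rho_{\mathcal R})-S(\rho_{\mathcal R,-k})$~\cite{DW}. They were combined to quantify EPR correlations in Ref.~\cite{SH}.

Let $\hat A=(A_1-iA_2)/\sqrt2$ be any polynomial in the operators of $\mathcal R$, with $A_1,A_2$ Hermitian.\footnote{To have bounded self-adjoint observables, restrict $A_1,A_2$ to at most $m$ quanta in $\mathcal R$ and let $m\to\infty$ at the end. All moments of the state are finite.} Put $\hat w=b_{-k}^\dagger-\hat A$, so that
\[
2\|w\|^2=\av{(x-A_1)^2}+\av{(p-A_2)^2}\,.
\]
Measuring $A_1$ cannot decrease the conditional entropy, and a Gaussian maximizes entropy at fixed variance. Hence $\mathsf h(x|\mathcal R)\le\frac12\ln[2\pi e\av{(x-A_1)^2}]$, and likewise for $p$. It follows that
\begin{equation}
E_D\ge-\ln\big(e\,\|w\|^2\big)\,. \label{eq:witness}
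\end{equation}

To choose $A$, observe that on the surface $Z=0$ the amplitudes of $\mathcal R$ are
\[
b_{k_j}=\alpha_jX_j+\beta_jh_{Y_j}(X)\,.
\]
Since $\alpha_j\ne0$, these relations and their conjugates can be inverted as power series. We insert the inverse series into $\bar b_{-k}=\bar\alpha X+\bar\beta h_Y(X)$, truncate after degree $K$, and call the result $A$. Its linear part is $(\bar\alpha/\alpha)b_k$. By construction, $w=\bar b_{-k}-A$ vanishes on $Z=0$ through degree $K$. Therefore
\begin{equation}
w=\left(\bar\beta-\frac{\bar\alpha\beta}{\alpha}\right)Z_Y+\text{residual terms}\,.
\end{equation}
The Lemma and Eq.~(\ref{eq:ZY}) give
\begin{equation}
\|w\|^2\le C\left(\frac1\nb+\frac\nb N\right). \label{eq:w}
\end{equation}
With Eq.~(\ref{eq:witness}), this proves the first of Eqs.~(\ref{eq:lower}). The second follows from $E_F\le S(\rho_{-k})\le1+\ln(n+1)$.

\subsection{The two-mode state in the presence of other resonant pairs}

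The benchmark of Ref.~\cite{RMP} has more than one resonant pair, so it is useful to have a witness that involves only $\pm k$. The polynomial $A$ has no quadratic terms, by momentum conservation. Evaluating it on the solution~(\ref{eq:Xi}) fixes its terms in $b_k$ alone through third order:
\begin{equation}
A^{(3)}=\frac{\bar\alpha}{\alpha}\,b_k\left(1-2i\Im\Xi\;\frac{|b_k|^2}{N}\right). \label{eq:A3}
\end{equation}
The difference $A-A^{(3)}$ consists of cubic terms containing a slower mode and of terms of higher degree. By Eq.~(\ref{eq:XI}) and the Lemma, its norm is
\[
O\big(\ve^2e^{(2\lambda+\lambda')t}+\ve^3e^{4\lambda t}+u^2\big)\,.
\]
We now apply Eq.~(\ref{eq:witness}) with $\mathcal R$ replaced by the single mode $k$ and $A$ by $A^{(3)}$. With $r=\lambda'/\lambda<1$, the two-mode state obeys
\begin{equation}
E_D\ge\big[\min\{\nu,\ 1-\nu,\ 2-(2+r)\nu,\ 3-4\nu\}-o(1)\big]\ln N\,. \label{eq:two}
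\end{equation}
The bracket is positive up to $\nu=\min\{3/4,\,2/(2+r)\}$, which exceeds $2/3$. The pair $(k,-k)$ on its own therefore remains entangled beyond $n_*$, for any number of slower resonant pairs.

\subsection{Decoherence by the second harmonic}

It remains to show that $E_F\le[1-\nu+o(1)]\ln N$ when $\zeta\ne0$. The idea is that the mode $-2k$ has amplitude $\zeta b_{-k}^2/\sqrt N$ and noise of order one. It thus reveals $b_{-k}$, up to a sign, with precision $\sqrt{N/n}$.

Suppose we perform heterodyne measurements on the mode $-2k$ and on the slower modes $-k_j$, with outcomes $\chi'$ and $\chi_j$. These modes are among those traced out, so the outcomes decompose $\rho_{\mathcal R,-k}$ into an ensemble of states. By convexity, $E_F$ is at most the mean entropy of the mode $-k$ in this ensemble. The von Neumann entropy is at most the Wehrl entropy~\cite{Wehrl}, which is the entropy of a heterodyne outcome $\chi$ with respect to $d^2\chi/\pi$. Hence
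\begin{equation}
E_F\le\mathsf h(\chi|\chi',\chi_j)\le-\mathbb E\ln Q(\chi|\chi',\chi_j) \label{eq:cross}
\end{equation}
for any conditional density $Q$ of total weight at most one.

The inversion used for $A$, applied to the modes $-k_j$, expresses $b_{-2k}$ as a polynomial $\Phi$ in their amplitudes, up to terms of size at most one. In terms of the outcomes,
\[
\Phi=\ve\zeta\chi^2+\dots\,,
\]
where the dots are quadratic terms containing a slower $\chi_j$ and terms of higher degree. The heterodyne mean of a polynomial is the expectation value of the same Weyl symbol plus finitely many of its derivatives. The Lemma therefore gives $\mathbb E|\chi'-\Phi|^2=O(1)$. By Eqs.~(\ref{eq:XI}) and~(\ref{eq:Gauss}), $\chi/\sqrt{\nb}$ converges in moments, and hence in law, to a standard complex Gaussian. Also $\mathbb E|\chi_j|^2=O(e^{2\lambda't}+u^2\nb)$. For small $\sigma>0$, the event
\begin{equation}
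\mathcal G:\qquad |\chi'-\Phi|\le N^\sigma\,,\qquad N^{-\sigma}\le\frac{|\chi|}{\sqrt{\nb}}\le N^\sigma\,,\qquad \frac{|\chi_j|}{\sqrt{\nb}}\le N^{-2\sigma}
\end{equation}
thus has probability tending to one.

On $\mathcal G$, the real Jacobian of $\chi\mapsto\Phi$ is $4\ve^2|\zeta\chi|^2[1+o(1)]$, which is at least $C^{-1}\nb N^{-1-2\sigma}$. This map is polynomial of degree at most $K$, so by B\'ezout's theorem each point has at most $K^2$ nondegenerate preimages. Given $\chi'$ and the $\chi_j$, the values of $\chi$ allowed by $\mathcal G$ therefore fill an area at most
\[
W=CN^{1+4\sigma}/\nb\,.
\]
In Eq.~(\ref{eq:cross}) we choose
\[
Q=\frac12\left(\frac{\mathbf 1_{\mathcal G}}{W}+\frac{e^{-|\chi|^2/\nb}}{\nb}\right),
\]
and bound it below by its first term on $\mathcal G$ and by its second term elsewhere. This gives
\begin{equation}
E_F\le\ln W+\mathbb P(\mathcal G^c)\ln\nb+O(1)=[1-\nu+4\sigma+o(1)]\ln N\,.
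\end{equation}
Since $\sigma$ can be taken arbitrarily small, this completes the proof of Theorem~2.

\section{Summary and conclusions\label{sec:concl}}

We have followed the exact quantum evolution of a modulated 1D Bose gas up to resonant occupations $N^\nu$, for every $\nu<1$. The two laws observed in Ref.~\cite{RMP} follow from the cubic correction $\Xi$ to the growing standing wave. For weak modulation their coefficients are given by Eq.~(\ref{eq:closed}), which also predicts that $\Gamma_n$ changes sign across the resonance band.

The failure of the covariance criterion at $n\sim N^{2/3}$ does not mark the loss of entanglement. For a single resonant pair and a generic phase of the drive, the entanglement rises to $\frac12\ln N$ at $n\sim\sqrt N$. It is $\frac13\ln N$ when the criterion fails, and it continues to decrease as $\ln(N/n)$. The cubic correction~(\ref{eq:A3}) is enough to detect it beyond $n_*$.

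These results are asymptotic in $N$. We have not tracked the constants, which depend on $L$, on the cutoff and on the temperature. Theorem~2 therefore does not by itself certify entanglement at the atom numbers of Refs.~\cite{RMP,Gondret}. We have taken $U(t)$ as prescribed, as in the early-time analysis of Ref.~\cite{RMP}, and so have omitted the backreaction on the radial oscillations. Our limit also keeps the ring shorter than the coherence length, so that the thermal damping of Refs.~\cite{MR1,MR2} is negligible. Longer systems, and the saturated regime $n\sim N$, remain open.

\appendix

\section{Proof of the power counting\label{app:lemma}}

The proof alternates a crude bound, which advances the time by a small multiple of $\ln N$, with an iteration of Eq.~(\ref{eq:Heis}), which restores the sharp estimate.

\subsection{Crude growth bound}

The Hamiltonian changes $\Nc$ by at most $2$. Its blocks between the sector $\Nc=m\le N$ and a different sector have norm at most $C(m+1)$, since $\ve m^{3/2}\le m$. For integer $p\ge1$,
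\[
(m+2+p)^p-(m+p)^p\le2e^2p\,(m+p)^{p-1}\,.
\]
Applying the Cauchy-Schwarz inequality to each block of the commutator gives
\begin{equation}
\frac{d}{dt}\av{(\Nc+p)^p}\le C_0\,p\,\av{(\Nc+p)^p}\,, \label{eq:crude}
\end{equation}
with $C_0$ independent of both $p$ and $N$.

\subsection{From a weak bound to the sharp one}

Put $\Theta=N^\theta e^{\lambda t}$, so that $\ve\Theta=N^\theta u\le N^{-\theta}$. Suppose that on an interval $[0,T]$ within the allowed range,
\begin{equation}
\av{(\Nc+1)^p}_t\le C_p\,\Theta^{2p}\qquad\text{for all integers }p\ge1\,. \label{eq:weak}
\end{equation}
A polynomial of degree $d$ in the mode operators is bounded relative to $(\Nc+1)^{d/2}$, so its expectation value is $O(\Theta^d)$. Since $\ve\Theta\le1$, the same holds for $X^IZ^J$ with $d=|I|+|J|$.

By Eq.~(\ref{eq:exp}), the norm of $[R_M,\hat P]$ is at most $C(\ve\Theta)^{M+1}N^{C_P}$, where $C_P$ does not depend on $M$. It is thus below any given power of $1/N$ for large $M$. We may ignore it in each of the finitely many steps below.

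We claim that for every $\ell\ge0$ and all $I,J$,
\begin{equation}
|\av{X^IZ^J}_t|\le C_{\ell IJ}\big(e^{|I|\lambda t}+N^{-\ell\theta}\Theta^d\big)\qquad\text{on }[0,T]\,. \label{eq:ind}
\end{equation}
We have just shown this for $\ell=0$. Assume it for $\ell$, and apply it to each term of $F$ in Eq.~(\ref{eq:Heis}). A term with $j\ge1$ powers of $\ve$ has size at most $ue^{|I|\lambda t}$ and degree at most $d+j$. As $(\ve\Theta)^j\le N^\theta u$, we obtain
\[
|\av F_s|\le Cu(s)\big[e^{|I|\lambda s}+N^{(1-\ell)\theta}\Theta(s)^d\big]\,.
\]
Now integrate Eq.~(\ref{eq:Heis}). The initial value is $O(1)$, and the propagator is at most $e^{|I|\lambda(t-s)}$. Moreover,
\[
e^{|I|\lambda(t-s)}\Theta(s)^d\le\Theta(t)^d\,,\qquad \int_0^tu\,ds\le N^{-2\theta}/\lambda\,.
\]
This gives Eq.~(\ref{eq:ind}) for $\ell+1$. For large $\ell$ its second term is less than one, so every expectation value is bounded by a constant times the size. The bound on $\|P\|$ follows by applying this to $\hat P^\dagger\hat P$ and $\hat P\hat P^\dagger$ and using fact (a). The Lemma therefore holds on $[0,T]$.

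\subsection{Extension in time}

The symbol of $(\Nc+1)^p$ has size at most $e^{2p\lambda t}$. The previous step thus improves Eq.~(\ref{eq:weak}) to $\av{(\Nc+1)^p}_t\le C_p'e^{2p\lambda t}$ on $[0,T]$. Equation~(\ref{eq:crude}) then shows that Eq.~(\ref{eq:weak}) holds, with new constants, up to the time $T+(2\theta/C_0)\ln N$. It holds at $T=0$. A number of repetitions independent of $N$ reaches $t=(1-4\theta)\ln N/2\lambda$, which proves the Lemma.

\section{Nonlinear coefficients of the standing wave\label{app:coef}}

\subsection{Frequency shift at constant coupling}

Set $U=U_0=1$ and normalize the mean density to $1$. The GP Lagrangian per atom is the spatial average of
\[
\frac{j^2}{2\rho}-\frac{(\partial_z\rho)^2}{8\rho}-\frac{(\rho-1)^2}{2}\,,\qquad\text{with}\quad \partial_t\rho+\partial_zj=0\,.
\]
For a standing wave we take
\[
\rho=1+r_1\cos kz+r_2\cos2kz\,,\qquad j=-\frac{\dot r_1}{k}\sin kz-\frac{\dot r_2}{2k}\sin2kz\,,
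\]
with $r_2=O(r_1^2)$. Higher harmonics do not contribute at fourth order. Up to a total time derivative,
\begin{align}
4k^2\mathcal L&=\dot r_1^2-\omega^2r_1^2+\tfrac14(\dot r_2^2-\omega_{2k}^2r_2^2)+r_2\mathcal F+\tfrac14r_1^2\dot r_1^2-\tfrac1{16}k^4r_1^4\,,\\
\mathcal F&=\dot r_1^2+\tfrac12r_1\ddot r_1+\tfrac38k^4r_1^2\,,
\end{align}
where $\omega_{2k}^2=4k^2(1+k^2)$.

For $r_1=R\cos\omega t$ one finds $\mathcal F=\frac14R^2k^2(1+k^2-3\cos2\omega t)$. Since $\omega_{2k}^2-4\omega^2=3k^4$, the equation $\ddot r_2+\omega_{2k}^2r_2=2\mathcal F$ has the forced solution
\begin{equation}
r_2=R^2\left(\frac18-\frac{\cos2\omega t}{2k^2}\right).
\end{equation}
On this solution the terms containing $r_2$ average to half the mean of $r_2\mathcal F$. The time-averaged quartic part of $4k^2\mathcal L$ is therefore
\begin{equation}
R^4\left[\frac{k^2(1+k^2)}{64}+\frac3{32}+\frac{\omega^2}{32}-\frac{3k^4}{128}\right]=\frac{3}{64}(2+k^2)R^4\,.
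\end{equation}
At frequency $\omega+\Delta\omega$ the averaged quadratic part is $\omega\,\Delta\omega\,R^2$. Stationarity in $R$ gives $\Delta\omega=-3(2+k^2)R^2/32\omega$. The energy of the wave is $N\omega^2R^2/4k^2=2\omega|b_k|^2$. Hence
\begin{equation}
\Delta\omega=\kappa\,\frac{|b_k|^2}{N}\,,\qquad \kappa=-3\,\frac{k^2+2}{k^2+4}\,,
\end{equation}
which is the value in Eq.~(\ref{eq:params}) once $U_0$ is restored.

As a check, at large $k$ the phonons are free atoms. With $n$ atoms in each of the modes $\pm k$, the Hartree-Fock energy is $N/2+2n-3n^2/N$, in agreement with $\kappa\to-3$.

\subsection{Weak modulation}

The modulation adds $a_{\rm m}U_0\cos\Omega t\,(k^2/2\omega)|b_k+\bar b_{-k}|^2$ to the quadratic Hamiltonian. The quadratic terms of the GP equation are nonresonant, since $\omega_{2k}\ne2\omega$, and a near-identity change of variables removes them. Averaging in the frame rotating at $\Omega/2$ then gives an amplitude equation of the familiar type~\cite{Valcarcel,Kagan},
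\begin{equation}
i\dot b=\delta\,b+\gamma\,\bar b+\kappa|b|^2b/N\,,
\end{equation}
with errors $O(a_{\rm m}^2|b|)$ and $O(a_{\rm m}|b|^3/N)$.

The growing linear solution obeys $(i\lambda-\delta)B=\gamma\bar B$, so $\lambda^2=\gamma^2-\delta^2$. Substituting $b=B(1+\Xi|B|^2/N)$ gives
\[
(3i\lambda-\delta)\,\Xi-(i\lambda-\delta)\,\bar\Xi=\kappa\,,
\]
whose solution is Eq.~(\ref{eq:Xiweak}). This is of order $1/a_{\rm m}$. The neglected terms and the change of variables shift $\Xi$ only by $O(1)$.

\subsection{Zeros of the second harmonic}

For arbitrary $U(t)>0$, write the atomic amplitudes of the solution~(\ref{eq:Xi}) at lowest order as $a_{\pm k}=\varphi$ and $a_{\pm2k}=\ve\varphi_2$. The GP equation gives
\begin{equation}
i\dot\varphi_2=(2k^2+U)\varphi_2+U\bar\varphi_2+U\varphi\,(\varphi+2\bar\varphi)\,.
\end{equation}
The amplitude $\varphi$ never vanishes, because $\alpha$ does not. Since $|\varphi+2\bar\varphi|\ge|\varphi|$, we have $\dot\varphi_2\neq0$ wherever $\varphi_2=0$. The zeros of $\varphi_2$ are therefore isolated. The Bogoliubov transformation is invertible, so they coincide with the zeros of $\zeta$, and there are finitely many in each period.

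\begin{thebibliography}{99}
\bibitem{KLS} L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. D \textbf{56}, 3258 (1997).
\bibitem{Jaskula} J.-C. Jaskula \emph{et al.}, Phys. Rev. Lett. \textbf{109}, 220401 (2012).
\bibitem{Gondret} V. Gondret \emph{et al.}, ``Observation of entanglement in a cold atom analog of cosmological preheating,'' arXiv:2506.22024.
\bibitem{Busch} X. Busch, R. Parentani and S. Robertson, Phys. Rev. A \textbf{89}, 063606 (2014).
\bibitem{RMP} S. Robertson, F. Michel and R. Parentani, ``Nonlinearities induced by parametric resonance in effectively 1D atomic Bose condensates,'' arXiv:1802.00739.
\bibitem{Pylak} M. Pylak and P. Zin, arXiv:1804.08391.
\bibitem{MR1} A. Micheli and S. Robertson, ``Phonon decay in 1D atomic Bose quasicondensates via Beliaev-Landau damping,'' arXiv:2205.15826.
\bibitem{MR2} A. Micheli and S. Robertson, ``Dissipative parametric resonance in a modulated 1D Bose gas,'' arXiv:2412.07506.
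\bibitem{Valcarcel} G. J. de Valc\'arcel, arXiv:cond-mat/0204406; K. Staliunas, S. Longhi and G. J. de Valc\'arcel, Phys. Rev. Lett. \textbf{89}, 210406 (2002).
\bibitem{Kagan} Yu. Kagan and L. A. Manakova, ``Condensation of phonons in an ultracold Bose gas,'' arXiv:cond-mat/0609159.
\bibitem{Manna} P. Manna, S. I. Mistakidis, P. G. Kevrekidis, K. Staliunas and P. K. Mishra, arXiv:2612.34926.
\bibitem{BPPS} L. Bo{\ss}mann, S. Petrat, P. Pickl and A. Soffer, ``Beyond Bogoliubov dynamics,'' arXiv:1912.11004.
\bibitem{TZ} R. Th\'eriault and G. Zahariade, arXiv:2610.16389.
\bibitem{KY} M. Kitagawa and Y. Yamamoto, Phys. Rev. A \textbf{34}, 3974 (1986).
\bibitem{LNS} M. Lewin, P. T. Nam and B. Schlein, Am. J. Math. \textbf{137}, 1613 (2015).
\bibitem{Reid} M. D. Reid, Phys. Rev. A \textbf{40}, 913 (1989).
\bibitem{FL} R. L. Frank and E. H. Lieb, Commun. Math. Phys. \textbf{323}, 487 (2013).
\bibitem{Furrer} F. Furrer, M. Berta, M. Tomamichel, V. B. Scholz and M. Christandl, J. Math. Phys. \textbf{55}, 122205 (2014).
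\bibitem{Coles} P. J. Coles, M. Berta, M. Tomamichel and S. Wehner, Rev. Mod. Phys. \textbf{89}, 015002 (2017).
\bibitem{DW} I. Devetak and A. Winter, Proc. R. Soc. A \textbf{461}, 207 (2005).
\bibitem{SH} J. Schneeloch and G. A. Howland, Phys. Rev. A \textbf{97}, 042338 (2018).
\bibitem{Wehrl} A. Wehrl, Rep. Math. Phys. \textbf{16}, 353 (1979).
\end{thebibliography}

\end{document}
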